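\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nearly Localised States in a Disordered Disc.\\
Beyond the Log-Normal Asymptote.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the longest relaxation times of a two-dimensional disc with white-noise disorder, open to a clean electrode. The probability of a life time above $t$ and the averaged survival probability are both proved to decay as $\exp[-A\,g\,(p_FR)^{-2}(\ln t/\ln\ln t)^3]$, with $A$ asymptotically confined between $\pi/32$ and $\pi/3$. The log-normal law is therefore not the final asymptote. The upper bound on the probability covers fluctuations of every shape and follows from a new unique continuation inequality. The lower bound comes from a narrow ring, with the leakage caused by the remaining disorder fully taken into account.
\end{abstract}

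\maketitle

\section{Introduction}

Muzykantskii and Khmelnitskii (MK) \cite{MK} used the saddle point of the ballistic $\sigma$-model to find the slow relaxation of current in a weakly disordered sample. For a disc of radius $R$, mean free path $l$, mean free time $\tau$ and dimensionless conductance $g$ they obtained
\begin{equation}
-\ln G(t)=\frac{\pi g}{2}\,\frac{\ln^2(t/g\tau)}{\ln(R/l)} .
\label{lognormal}
\end{equation}
This confirmed the log-normal law of Altshuler, Kravtsov and Lerner \cite{AKL}, as corrected by Mirlin \cite{Mirlin}. MK also found that diffraction invalidates their calculation beyond a time $t_Q\propto\exp(p_Fl)$, and left later times open. The present article determines the order of the decay exponent in the limit $t\to\infty$ for a given disc.

We work with the Schr\"odinger equation itself. In units $\hbar=2m=R=1$,
\begin{equation}
H=-\nabla^2+\xi({\bf r}),\qquad
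\langle\xi({\bf r})\xi({\bf r}')\rangle=\gamma\,\delta({\bf r}-{\bf r}') ,
\end{equation}
where the Gaussian potential $\xi$ fills the unit disc $B$ and vanishes outside it. The density of states is $\nu=1/4\pi$ and $\gamma=1/(2\pi\nu\tau)$. With $g=p_Fl/2$ this means $\gamma=2(p_FR)^2/g$.

Let $\chi$ be the indicator of the region $r\le2$, and let $I\subset(0,\infty)$ be a compact interval with $E_F$ in its interior. Define the life time of a realisation and its distribution by
\begin{equation}
T=\sup_{E\in I}\|\chi(H-E-i0)^{-1}\chi\|,\qquad P(t)={\rm Prob}\,(T>t).
\end{equation}
An isolated resonance of small width $\Gamma$ gives $T\simeq2/\Gamma$. The corresponding quantity in the time domain is the averaged survival probability of the best prepared state,
\begin{equation}
S(t)=\big\langle\,\|\chi\,e^{-iHt}f(H)\,\chi\|^2\,\big\rangle .
\end{equation}
The filter $0\le f\le1$ is supported in $I$, has $f(E_F)=1$, and obeys $|f^{(j)}|\le C^{j+1}(j!)^2$. This smoothness condition prevents the filter from producing a tail of its own.

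Our result is the following. {\it For every $\gamma>0$ and $E_F>0$, and for both $X=P$ and $X=S$,}
\begin{equation}
-\ln X(t)=A(t)\,\frac{g}{(p_FR)^2}\left(\frac{\ln t}{\ln\ln t}\right)^{3},
\qquad
\frac{\pi}{32}\le\liminf_{t\to\infty}A\le\limsup_{t\to\infty}A\le\frac{\pi}{3}.
\label{main}
\end{equation}
Thus the decay is ultimately faster than any log-normal law, and the size of the sample enters as a power.

Table~\ref{table} compares Eq.~(\ref{main}) with earlier asymptotes. Smolyarenko and Altshuler \cite{SA} searched directly for the optimal potential, assuming circular symmetry, and recovered the log-normal form for wave function amplitudes. The closest work is that of Apalkov, Raikh and Shapiro (ARS) \cite{ARS}. Following Karpov \cite{Karpov}, they showed that shallow rings are more probable than the traps of Ref.~\cite{SA}, and obtained $-\ln P\propto g\ln t$ for $1\ll\ln t\ll g$. They also pointed out that the remaining disorder makes a ring leak, and estimated this effect by the golden rule. The ring and its $\cosh^{-2}$ profile used below are taken from this line of work.

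These calculations examine particular saddle points, and so do not exclude better traps. To exclude them one needs to know how fast a solution can decay when only $\int U^2$ is known about the potential $U$. For bounded complex potentials the order of decay is at most $\|U\|_\infty^{2/3}$ \cite{Meshkov,BK}, and for real ones in the plane it is nearly $\|U\|_\infty^{1/2}$ \cite{LMNN}. Neither bound applies to white noise. Estimates in $L^p$ norms were given in Ref.~\cite{DZ}. We prove the bound $\|U\|_2^{2/3}$, which to our knowledge is new, and which the ring shows to be sharp.

Section~\ref{model} collects the properties of white noise that we need. Section~\ref{upper} bounds $P(t)$ from above, and Section~\ref{lower} bounds $S(t)$ from below. Appendix~\ref{survival} links the two quantities. Section~\ref{picture} gives the physical picture, and Section~\ref{discussion} states the limits of the result. We write ${\cal L}=\ln t/\ln\ln t$, $B_\rho=\{r<\rho\}$, and $\|\cdot\|$ for the $L^2$ norm or the operator norm. Constants $C$ never depend on $t$ or on the large parameter $n$.

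\section{Hamiltonian with White-Noise Potential}
\label{model}

\subsection{Typical disorder}

In two dimensions white noise shifts all energies by a logarithmically divergent amount, which is absorbed in the band bottom of the sample. Appendix~\ref{construction} recalls this construction and derives two properties.

First, $H(\xi+U)=H(\xi)+U$ for all real $U\in L^2(B)$.

Second, typical disorder can be traded for a continuous coefficient in the kinetic energy. Fix $\rho\ge3$ and put $\alpha=0.99$. There are a constant $K$ and a set ${\cal A}$ of probability at least $1/2$ with the following property. Each $\xi\in{\cal A}$ determines a number $0\le\kappa\le K$ and a positive function $b$ on $B_\rho$, harmonic for $r>1$, such that the H\"older norm $\|\ln b\|_{C^\alpha}$ is at most $K$ and
\begin{equation}
\langle bv|H|bv\rangle=\int b^2\left(|\nabla v|^2-\kappa\,1_B|v|^2\right)d{\bf r},
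\qquad v\in H^1_0(B_\rho).
\label{ground}
\end{equation}
All estimates below are uniform in $\xi\in{\cal A}$.

\subsection{Probability of a fluctuation}

The action of a fluctuation $U$ is $\|U\|^2/2\gamma$. Two standard facts make this notion exact. The Gaussian isoperimetric inequality \cite{Borell} implies that, with probability at least $1-e^{-\Sigma}$, the noise can be written as
\begin{equation}
\xi=\xi_0+U,\qquad \xi_0\in{\cal A},\qquad \|U\|^2/2\gamma\le\Sigma .
\label{borell}
\end{equation}

Conversely, suppose that $\xi+U$ lies in some set ${\cal B}$ with probability $w$, for a fixed $U\in L^2(B)$. A shift of the integration variable gives
$$
{\rm Prob}({\cal B})=\Big\langle 1_{\cal B}(\xi+U)\exp\Big[-\frac1\gamma\int\xi U-\frac{\|U\|^2}{2\gamma}\Big]\Big\rangle .
$$
The Gaussian variable $\int\xi U$ exceeds $\|U\|\sqrt{2\gamma\ln(2/w)}$ with probability at most $w/2$. Hence
\begin{equation}
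{\rm Prob}({\cal B})\ge\frac w2\,
\exp\left[-\frac{\|U\|^2}{2\gamma}-\|U\|\sqrt{\frac2\gamma\ln\frac2w}\,\right].
\label{shift}
\end{equation}

\section{Least Action of a Trap}
\label{upper}

\subsection{Weight adapted to the wave function}
\label{weight}

We start from the weighted inequality of Carleman and H\"ormander \cite{Hormander}, whose use for unique continuation in the plane is well established \cite{DF}. The new step is to let the wave function choose the weight through an obstacle problem. In this subsection $C$ denotes absolute constants.

Let $y$ be a smooth complex function supported in $B_{\rho/2}$. Put $\omega=(1+r^s)^{1/s}$ with an even integer $s$. Then $\omega\ge\max(1,r)$, both $|\nabla\ln\omega|$ and $r|\nabla\ln\omega|$ are at most $1$, and $\omega\le2^{1/s}$ in $B$.

For a real number $h$, let $\varphi$ be the largest subharmonic function in $B_\rho$ such that
\begin{equation}
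\varphi\le h,\qquad |y|\,e^{\varphi}\le\omega .
\label{obstacle}
\end{equation}
The obstacle $\ln(\omega/|y|)$ matters only where it does not exceed $h$, and there it is smooth. So the classical theory applies \cite{Friedman}. The function $\varphi$ has bounded second derivatives and equals $h$ at $r=\rho$. The ``charge density'' $\mu=\nabla^2\varphi\ge0$ vanishes outside the contact set, on which $|y|e^\varphi=\omega$.

Introduce
\begin{equation}
M=\int\mu,\qquad J=\int\omega^2|\nabla(\varphi-\ln\omega)|^2\mu,\qquad N=1+J^{1/3},\qquad d=\max(h-\varphi).
\end{equation}
We bound $J$ in terms of $\nabla^2y$, and then $M$ and $d$ in terms of $J$.

The operator $\hat a=\bar\partial-(\bar\partial\varphi)$, with $\bar\partial=(\partial_1+i\partial_2)/2$, obeys $[\hat a^\dagger,\hat a]=\mu/2$. Therefore
$$
\int|\bar\partial F|^2e^{2\varphi}\ge\frac12\int|F|^2e^{2\varphi}\mu
$$
for every compactly supported $F$. Take $F=\partial y$ and $F=\partial\bar y$, and add the results. This gives $\|e^\varphi\nabla^2y\|^2\ge2\int|\nabla y|^2e^{2\varphi}\mu$. On the contact set $|y|e^\varphi/\omega$ is maximal, so its gradient vanishes and $|\nabla y|e^\varphi\ge\omega|\nabla(\varphi-\ln\omega)|$. Thus
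\begin{equation}
2J\le\|e^\varphi\nabla^2y\|^2 .
\label{carleman}
\end{equation}

Next, integration by parts gives the virial identity
$$
\int({\bf r}\cdot\nabla\varphi)\,\mu=\frac\rho2\oint_{r=\rho}(\partial_r\varphi)^2\,dl\ \ge\ \frac{M^2}{4\pi}.
$$
Since $r\le\omega$, the Cauchy--Schwarz inequality bounds the left-hand side by $M+\sqrt{MJ}$. It follows that
\begin{equation}
\frac{M}{2\pi}\le2+\left(\frac{2J}{\pi}\right)^{1/3}.
\label{charge}
\end{equation}

We also need to know that the charge cannot concentrate. Let ${\bf X}({\bf r})$ be the point nearest to ${\bf r}-{\bf r}_0$ in the disc of radius $a$ about the origin. This field satisfies $|{\bf X}|\le a$ and $({\bf X}({\bf r})-{\bf X}({\bf r}'))\cdot({\bf r}-{\bf r}')\ge0$.

The function $\varphi-h$ is the logarithmic potential of $\mu$ plus that of the image charges, and the gradient of the latter is at most $M/2\pi\rho$. Let $M_a$ be the charge within distance $a$ of ${\bf r}_0$. Symmetrising the double integral, we get
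$$
\int({\bf X}\cdot\nabla\varphi)\,\mu\ \ge\
\frac1{4\pi}\iint\frac{({\bf X}-{\bf X}')\cdot({\bf r}-{\bf r}')}{|{\bf r}-{\bf r}'|^2}\,\mu\mu'-\frac{aM^2}{2\pi\rho}
\ \ge\ \frac{M_a^2}{4\pi}-\frac{aM^2}{2\pi\rho}.
$$
The left-hand side is at most $a(M+\sqrt{MJ})$. With Eq.~(\ref{charge}) this yields $M_a\le CN\sqrt a$ for all $a$ and ${\bf r}_0$.

The Green function of $B_\rho$ is at most $(2\pi)^{-1}\ln(2\rho/|{\bf r}-{\bf r}'|)$. Summing the contributions of the charges at all distances $a$, we conclude that
\begin{equation}
d\le\frac{M}{2\pi}\ln\rho+CN,\qquad
|\varphi({\bf r})-\varphi({\bf r}')|\le CN|{\bf r}-{\bf r}'|^{1/2}\quad(|{\bf r}-{\bf r}'|\le1).
\label{depth}
\end{equation}

Suppose now that $\nabla^2y=Wy+j$ with any complex $W\in L^2$, and choose $e^{-h}=\|j\|$. Equations (\ref{obstacle}) and (\ref{carleman}) give $\sqrt{2J}\le\|\omega W\|+1$. Since $|y|\le\omega e^{d-h}$, we obtain
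\begin{equation}
\max|y|\le\exp\big[C(\rho)\,(1+\|W\|^{2/3})\big]\,\|j\| .
\label{flat}
\end{equation}
This is the unique continuation inequality announced in the introduction.

\subsection{Inclusion of the background disorder}

We need a version of Eq.~(\ref{flat}) that allows the rough coefficient $\sigma=b^2$ and keeps the constants. {\it Let $v\in H^1$ vanish for $r>\rho/3$ and obey}
\begin{equation}
{\rm div}(\sigma\nabla v)=\sigma(Wv+j),\qquad\|\omega W\|^2\le\pi n^3 .
\label{rough}
\end{equation}
{\it Then, for all sufficiently large $n$ and with an absolute constant $C_0$,}
\begin{equation}
\max|v|\le(C_0\rho)^n\|j\| .
\label{propagation}
\end{equation}

To prove this, take $y=v*\eta$, where $\eta\ge0$ is a smooth bump of unit mass and radius $n^{-4}$. Construct $\varphi$ from $y$ as above. Let $\Theta(h)$ be the largest variation of $\varphi$ over a distance $n^{-3}$. Assume for the moment that
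\begin{equation}
e^h\|j\|\le1,\qquad\Theta(h)\le n^{-1/4}.
\label{bootstrap}
\end{equation}

On a disc of radius $n^{-3}$ the potential is weak, because $n^{-3}\|W\|\to0$. The interior $C^{1/2}$ estimate for equations with continuous coefficients gives
$$
|v({\bf r})-y({\bf r})|\le Cn^{-1/2}\Big(\max_{|{\bf r}'-{\bf r}|\le n^{-3}}|v({\bf r}')|+\|j\|\Big).
$$
Multiply by $e^\varphi/\omega$ and take the maximum over ${\bf r}$. By Eqs.~(\ref{obstacle}) and (\ref{bootstrap}), the result is $|v|e^\varphi\le(1+o(1))\,\omega$.

Now test Eq.~(\ref{rough}) with $\bar ve^{2\varphi}$. Using $\int|\nabla\varphi|^2=\int(h-\varphi)\mu\le dM\le CN^2$, we find
\begin{equation}
\|e^\varphi\nabla v\|^2\le C\Big(\int|\nabla\varphi|^2+\int_{B_\rho}|W|+1\Big)\le C(N+n)^2 .
\label{caccioppoli}
\end{equation}

Freezing the coefficient at the point ${\bf r}$ gives
$$
\sigma({\bf r})\nabla^2y({\bf r})=\big[\sigma(Wv+j)\big]*\eta\,({\bf r})-\big[(\sigma-\sigma({\bf r}))\nabla v\big]*\nabla\eta\,({\bf r}).
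$$
In the last term $|\sigma-\sigma({\bf r})|\le Cn^{-4\alpha}$ and $\int|\nabla\eta|\le Cn^4$. By Eq.~(\ref{bootstrap}) the weight $e^\varphi$ can be moved inside the convolutions at the cost of a factor $1+o(1)$. Young's inequality and Eqs.~(\ref{carleman}), (\ref{caccioppoli}) then give
$$
\sqrt{2J}\le(1+o(1))\sqrt{\pi n^3}+Cn^{0.04}(N+n).
$$
Since $N=1+J^{1/3}$, this implies $2J\le(1+o(1))\pi n^3$. Equations (\ref{charge}) and (\ref{depth}) become
\begin{equation}
d\le(1+o(1))\,n\ln\rho+C_1n,\qquad\Theta(h)\le Cn^{-1/2},
\label{improved}
\end{equation}
where $C_1$ is absolute.

The second bound in Eq.~(\ref{improved}) is stronger than the one assumed in Eq.~(\ref{bootstrap}). For very negative $h$ we have $\varphi\equiv h$ and $\Theta=0$. Moreover $\Theta(h)$ is continuous, because $\varphi_h\le\varphi_{h'}\le\varphi_h+h'-h$ for $h<h'$. So the assumption on $\Theta$ holds all the way up to $h=-\ln\|j\|$. At that value, $|v|\le2\omega e^{d}\|j\|$ proves Eq.~(\ref{propagation}). If $j=0$, let $h\to\infty$ instead.

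\subsection{Upper bound on the life time}

Fix a small $\epsilon>0$. Choose $\rho>20$ so large that $C_0\rho\,(10/\rho)^{1+\epsilon}\le1/2$, and choose $s$ so that $4^{1/s}(1-\epsilon)<1$. Let $\xi_0\in{\cal A}$ and
\begin{equation}
\|U\|^2\le(1-\epsilon)\,\pi n^3 .
\label{budget}
\end{equation}
Consider an outgoing solution of $(H(\xi_0)+U-E)u=j_0$, with $E=k^2\in I$ and $j_0$ supported in $r\le2$. Put $Z=\max_{r\le2}|u|$.

Let $\zeta$ be a smooth cutoff equal to $1$ for $r\le\rho/4$ and to $0$ for $r\ge\rho/3$. By Eq.~(\ref{ground}), $v=\zeta u/b$ obeys Eq.~(\ref{rough}) in $B_\rho$ with
$$
W=U-\kappa1_B-E,\qquad bj=[\nabla^2,\zeta]u-j_0 .
$$
Equation (\ref{propagation}) and elliptic regularity in the electrode give
\begin{equation}
Z\le C(C_0\rho)^n\left(\|j_0\|+\|u\|_{\rho/5<r<\rho/2}\right).
\label{inout}
\end{equation}

To estimate the last term we split the angular harmonics, as in Burq's argument \cite{Burq}. We use the following properties of the Hankel functions ${\rm H}_m=J_m+iY_m$ \cite{Watson}. The modulus $|{\rm H}_m(z)|$ increases with $m\ge0$ and decreases with $z>0$, and for large $m$
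\begin{equation}
|{\rm H}_m(z)|\asymp|Y_m(z)|\asymp(m-1)!\,(2/z)^m\quad(z\le\sqrt m),\qquad
|{\rm H}_m(z)|^2\le C/z\quad(z\ge2m).
\label{bessel}
\end{equation}

For $r\ge2$ we have $u=\sum a_m{\rm H}_m(kr)e^{im\theta}$. Current conservation gives
$$
4\sum|a_m|^2=\Big|{\rm Im}\int\bar uj_0\Big|\le CZ\|j_0\| .
$$
Put $L=\lceil(1+\epsilon)n\rceil$. The harmonics with $|m|\le L$ contribute at most $(CL)^L(Z\|j_0\|)^{1/2}$ to the last norm in Eq.~(\ref{inout}). The others decay as $(2/r)^{|m|}$ and contribute at most $C(10/\rho)^LZ$. By the choice of $\rho$, this second part is absorbed in the left-hand side. Solving for $Z$, we get $Z\le e^{Cn}L^{2L}\|j_0\|$, that is,
\begin{equation}
\ln T\le2(1+\epsilon)\,n\ln n+Cn .
\end{equation}

For $n=(1-2\epsilon){\cal L}/2$ and large $t$ this gives $T<t$. By Eq.~(\ref{borell}), a decomposition satisfying Eq.~(\ref{budget}) exists except with probability $\exp[-(1-\epsilon)\pi n^3/2\gamma]$. Since $\epsilon$ is arbitrary,
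\begin{equation}
-\ln P(t)\ge\left(\frac{\pi}{16}-o(1)\right)\frac{{\cal L}^3}{\gamma}.
\label{Pbound}
\end{equation}

\section{Ring Trap and Long-Time Asymptote}
\label{lower}

\subsection{Qualitative description}

A narrow well along the edge of the disc can hold a state of large angular momentum $n$ at the Fermi energy. The background disorder admixes smaller angular momenta, and these escape quickly. We shall cancel all such admixtures exactly.

The added potential has three parts. The ring $U_0$ carries nearly all the action. The part $U_1$ removes the long-wave component of the background, after which the rest is a small perturbation. The part $U_2$ depends on $2n+1$ parameters and closes the fast channels. Both $U_1$ and $U_2$ depend on $\xi$. However, they can be taken from a list so short that the choice does not affect the leading exponent.

\subsection{Solution}

Let $n$ be a large integer, and put
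$$
x=n\ln r,\qquad Q=n^{1.48},\qquad\delta=Q^{-\alpha}=n^{-1.4652},\qquad r_1=1+1/n .
$$
Fix $\epsilon>0$. Choose $x_0$ and a smooth function $\Pi(x)$, equal to $1$ for $x\le-x_0$ and to $-1$ for $x\ge0$, such that
$$
\int(\Pi'+\Pi^2-1)^2dx\le\frac{16}3+\epsilon .
$$
This is possible because $\Pi=-\tanh(x+x_0/2)$ gives exactly $16/3$.

Define a positive radial function $\psi$ and the potential $U_0$ by
\begin{equation}
\frac{r\psi'}{\psi}=n\Pi+\frac{Q}{4n}(1+\Pi)r^2,\qquad\psi(1)=n^{-1/2},\qquad
U_0=\frac{(r\psi')'}{r\psi}-\frac{n^2}{r^2}.
\end{equation}
Then $y_0=\psi\cos n\theta$ solves $(-\nabla^2+U_0)y_0=0$. For $r\ge1$ we have $U_0=0$. In the layer $-x_0<x<0$ we have $r^2U_0=n^2(\Pi'+\Pi^2-1)+O(Q)$. Further inside, $Q\le U_0\le2Q$; this weak repulsion keeps the interior of the disc off resonance. Consequently
\begin{equation}
\|U_0\|^2\le2\pi n^3\left(\tfrac{16}3+\epsilon+o(1)\right).
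\label{ringcost}
\end{equation}

We turn to $U_1$, taking $\rho=3$ in Eq.~(\ref{ground}). Round the values of $b$ on a grid of spacing $1/Q$ to multiples of $\delta$. This divides ${\cal A}$ into $\exp[O(Q^2\ln n)]$ classes, and within a class the functions $b$ differ by $O(\delta)$. Pick one function from each class, smooth it over the radius $1/Q$, and evaluate it at the point $(1+2/Q){\bf r}$. The resulting function $b_*$ is harmonic for $1\le r\le2$ and satisfies
$$
|b-b_*|\le C\delta,\qquad|\nabla b_*|\le CQ^{1-\alpha},\qquad|\nabla^2b_*|\le CQ^{2-\alpha}
$$
for every $b$ in the class. Put $U_1=-\nabla^2b_*/b_*$ in $B$. Then $\|U_1\|^2\le CQ^{4-2\alpha}=o(n^3)$.

Let $\tilde b$ interpolate smoothly between $b_*$ for $r\le1+1/(3n)$ and $b$ for $r\ge1+2/(3n)$. The difference $b-b_*$ is harmonic and of order $\delta$ for $r>1$, so its gradient is $O(n\delta)$ in the transition region. Hence
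$$
q=b/\tilde b=1+O(\delta),\qquad
\boldsymbol\beta=\nabla\ln\tilde b=O(Q^{1-\alpha}),\qquad
\nabla^2\tilde b/\tilde b+U_1=O(n^2\delta)
$$
in $B_{r_1}$, and $q=1$ near $r=r_1$.

Finally, fix a smooth bump $\vartheta(x)\ge0$ supported in $-x_0-1<x<-x_0$, and put
\begin{equation}
U_2=2n^2\vartheta(x)\,p(\theta)\cos n\theta ,
\end{equation}
where $p$ is a real trigonometric polynomial of degree at most $n$.

We look for a real solution of $(H+U_0+U_1+U_2-E_F)u=0$ in the whole plane, with $k=\sqrt{E_F}$, in the form
\begin{equation}
u=qy\quad(r\le r_1),\qquad
u=\sum_{|m|\ge n}y_m(r_1)\frac{Y_m(kr)}{Y_m(kr_1)}e^{im\theta}\quad(r\ge r_1).
\label{ansatz}
\end{equation}
Here $y_m(r)$ are the angular harmonics of $y$, and we require $y_m(r_1)=0$ for $|m|<n$. The exterior enters through
$$
\lambda_m=-kr_1\frac{Y_m'(kr_1)}{Y_m(kr_1)}=|m|+O(1/|m|).
$$

Substitute $v=y/\tilde b$ in Eq.~(\ref{ground}) and use $\int|\nabla y-\boldsymbol\beta y|^2=\int(|\nabla y|^2+y^2\nabla^2\tilde b/\tilde b)$. The equation becomes
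\begin{equation}
{\cal E}_0(y,y')+{\cal E}_1(y,y')+\int q^2U_2\,yy'=0\qquad\text{for all }y'\in H^1(B_{r_1}),
\label{weak}
\end{equation}
with the symmetric forms
\begin{align}
{\cal E}_0(y,y)&=\int_{B_{r_1}}\big(|\nabla y|^2+U_0y^2\big)+2\pi\sum_m|m|\,|y_m(r_1)|^2,\\
{\cal E}_1(y,y)&=\int_{B_{r_1}}\Big\{(q^2-1)\big[|\nabla y-\boldsymbol\beta y|^2+(U_0+U_1)y^2\big]
+\Big(\frac{\nabla^2\tilde b}{\tilde b}+U_1\Big)y^2-(\kappa1_B+E_F)q^2y^2\Big\}\nonumber\\
&\quad+2\pi\sum_{|m|\ge n}(\lambda_m-|m|)\,|y_m(r_1)|^2 .
\end{align}

Introduce the norms
$$
\|y\|_1^2=\int_{B_{r_1}}\big(|\nabla y|^2+n^2|y|^2\big),\qquad
\|y\|_*=\|y\|_1+n\sum_m\|y_m\|_{L^2(r\,dr)},
$$
and let $\|\cdot\|_{-1}$ be dual to $\|\cdot\|_1$. The estimates above give $\|y_0\|_1\asymp1$ and
\begin{equation}
\|{\cal E}_1(y,\cdot)\|_{-1}\le C\delta\|y\|_1,\qquad
\|(q^2-1)U_2y_0\|_{-1}\le C\delta\|p\|,\qquad
\|q^2U_2y\|_{-1}\le C\|p\|\,\|y\|_* .
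\label{small}
\end{equation}
The last two use $\|F\|_{-1}\le\|F\|/n$. The third also uses $\sup_\theta\|y(\cdot,\theta)\|_{L^2(r\,dr)}\le\|y\|_*/n$.

Appendix~\ref{linear} solves the linearised problem. For every real source $F$ it gives $z$ and $p$, linear in $F$, such that $z_m(r_1)=0$ for $|m|\le n$ and
\begin{equation}
{\cal E}_0(z,\cdot)+U_2y_0=F,\qquad
\|z\|_*\le Cn^{1.15}\|F\|_{-1},\qquad\|p\|\le Cn^{0.13}\|F\|_{-1}.
\label{inverse}
\end{equation}
Since ${\cal E}_0(y_0,\cdot)=0$, the function $y=y_0+z$ solves Eq.~(\ref{weak}) if
$$
F=-{\cal E}_1(y_0+z,\cdot)-(q^2-1)U_2y_0-q^2U_2z .
$$
At $F=0$ the right-hand side has norm at most $C\delta$. By Eqs.~(\ref{small}) and (\ref{inverse}), its Lipschitz constant on the ball $\|F\|_{-1}\le2C\delta$ is $O(n^{1.28}\delta)\to0$. It is therefore a contraction of this ball and has a fixed point.

We have thus found, for every $\xi\in{\cal A}$, an exact solution of the form (\ref{ansatz}). It has $\|z\|_1=o(1)$ and $\|p\|=o(1)$, so that $\|U_2\|^2=o(n^3)$.

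\subsection{Long-time asymptote}

Take $n=\lceil(1+\epsilon){\cal L}/2\rceil$. Equation (\ref{bessel}) gives
$$
\Gamma_n\equiv|Y_n(kr_1)|^{-2}=e^{-(2+o(1))n\ln n}=t^{-1-\epsilon+o(1)} .
$$
Normalise the solution by $\|\chi u\|=1$. Its boundary values then obey $\sum|u_m(r_1)|^2\le Cn$.

Put $r_*=\sqrt n/k$. By Eq.~(\ref{bessel}) and the monotonicity of $|{\rm H}_m|$, for $m\ge n$ we have
$$
\left|\frac{Y_m(kr)}{Y_m(kr_1)}\right|^2\le
\begin{cases}
C\,\big(r_1/\min(r,r_*)\big)^{2m}, & r\ge r_1,\\
C\,\Gamma_n/r, & r\ge2m/k .
\end{cases}
$$
Use the first bound for $r<2m/k$ and the second beyond that radius. This gives
$$
\|u\|^2_{2<r<3t}=o(1),\qquad\|u\|^2_{t/2<r<3t}\le Cn\Gamma_nt=o(1).
$$

Cut $u$ off smoothly between $r=t$ and $r=2t$, and call the result $\Psi$. With $U=U_0+U_1+U_2$ and $H'=H+U$, we obtain
\begin{equation}
\|(1-\chi)\Psi\|=o(1),\qquad\|(H'-E_F)\Psi\|=o(1/t).
\label{quasimode}
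\end{equation}
The function $e^{-iEt}f(E)$ has Lipschitz constant at most $t+C$. Hence $e^{-iH't}f(H')\Psi=e^{-iE_Ft}\Psi+o(1)$. For large $t$, the potential $\xi+U$ therefore belongs to the set
$$
{\cal B}=\big\{\,\|\chi e^{-iHt}f(H)\chi\|\ge1/2\,\big\}.
$$

Equation (\ref{quasimode}) remains true if the $2n+1$ coefficients of $p$ are rounded to multiples of $t^{-3}$. After this rounding, $U$ is taken from a fixed list of
$$
\exp\big[O(Q^2\ln n)+O(n\ln t)\big]=e^{o(n^3)}
$$
potentials, each obeying the bound (\ref{ringcost}). Every $\xi\in{\cal A}$ is carried into ${\cal B}$ by some member of the list. So one member does this with probability $w\ge e^{-o(n^3)}$.

Equation (\ref{shift}) now gives $-\ln{\rm Prob}({\cal B})\le(\pi n^3/\gamma)(16/3+\epsilon+o(1))$. Since $S\ge{\rm Prob}({\cal B})/4$ and $\epsilon$ is arbitrary,
\begin{equation}
-\ln S(t)\le\left(\frac{2\pi}{3}+o(1)\right)\frac{{\cal L}^3}{\gamma}.
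\label{Sbound}
\end{equation}

Appendix~\ref{survival} shows that, for every $\epsilon>0$ and large $t$,
\begin{equation}
S(t)\le P(t^{1-\epsilon})+\exp(-t^{\epsilon/3}).
\label{link}
\end{equation}
Hence each of the bounds (\ref{Pbound}) and (\ref{Sbound}) holds for both $P$ and $S$. Substituting $1/\gamma=g/[2(p_FR)^2]$ completes the proof of Eq.~(\ref{main}).

\section{Physical Picture of Trapping}
\label{picture}

The following estimates interpret the result and are not part of its proof.

An electron with angular momentum $n\gg p_FR$ sees a centrifugal barrier that extends through the clean electrode up to the radius $n/p_F$. This barrier costs no action. It gives a width $\Gamma\sim(p_FR/n)^{2n}$, which is the origin of the relation $2n\ln n\simeq\ln t$.

To sit at the Fermi level the electron needs a well of depth $(n/R)^2$ and width $R/n$ along the edge. Its action is proportional to $n^3/R^2$. The electron is thus held by a barrier outside the sample, in contrast to the Bragg mirrors of Refs.~\cite{MK,SA}. The ARS ring is different too, because its radius can grow with $n$. Here the radius is limited by $R$, and the well has to deepen instead.

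Each of the roughly $2n$ fast channels must be closed to an accuracy that is a power of $1/t$. This costs an action of order $n\ln t$, which is small compared with $n^3$.

Section~\ref{weight} explains why no other shape does much better. Decay as $r^{-n}$ requires a total charge $M\simeq2\pi n$. By Eq.~(\ref{carleman}), each unit of charge costs at least the square of the local decay rate $|\nabla\varphi|$. The virial identity forces this rate to be of order $n/R$ on average.

\section{Discussion}
\label{discussion}

Equation (\ref{main}) fixes the dependence of the exponent on time, including the double logarithm, and its scaling with disorder and sample size. It shows that no law of the form $\exp(-C\ln^2t)$, and no power law, describes $P$ or $S$ as $t\to\infty$.

The numerical coefficient is determined only within a factor $32/3$, and we have not proved that $A(t)$ has a limit. We do not expect the upper value to be exact, since ARS found that warping a ring lowers its action.

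The limit is taken for a fixed sample, and we have not estimated the time at which it sets in. The result therefore does not decide between the intermediate asymptotes in Table~\ref{table}. The exponents (\ref{lognormal}) and (\ref{main}) become equal at $\ln t\sim(p_FR)^2$, up to logarithms.

The proofs concern $P$ and $S$. It is customary to write $G(t)$ as a superposition of exponentials with distributed relaxation times \cite{Mirlin}. In that description $G$ inherits Eq.~(\ref{main}), but we have not derived this from the Kubo formula.

Finally, the model has no magnetic field, whereas Eq.~(\ref{lognormal}) refers to the unitary class. The log-normal form was predicted for all classes \cite{AKL,Mirlin}. The white-noise assumption is essential. For a potential with a finite correlation length the law should change once the width $R/n$ of the ring falls below that length.

\appendix

\section{Construction of the Hamiltonian}
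\label{construction}

White-noise Hamiltonians in the plane were constructed in Ref.~\cite{AC}. We follow the exponential substitution of Refs.~\cite{HL,MvZ}. A representation like Eq.~(\ref{ground}) was used for unique continuation in Ref.~\cite{Moench}.

Let $\xi_a$ be the noise smoothed over a radius $a$. Let $D({\bf r})$ be $(2\pi)^{-1}\ln r$ multiplied by a smooth cutoff equal to $1$ near the origin, and let $D_a$ be $D$ smoothed in the same way. Put $\Phi_a=D*\xi_a$ and $c_a=\gamma\|\nabla D_a\|^2$. For $u=e^{\Phi_a}v$,
$$
\int\big(|\nabla u|^2+(\xi_a+c_a1_B)|u|^2\big)=\int e^{2\Phi_a}\big(|\nabla v|^2+V_a|v|^2\big),
\qquad V_a=\xi_a-\nabla^2\Phi_a-|\nabla\Phi_a|^2+c_a1_B .
$$

For stationary noise, $\Phi_a$ converges locally in $C^\alpha$ and $|\nabla\Phi_a|^2-\langle|\nabla\Phi_a|^2\rangle$ converges locally in $C^{\alpha-1}$, for every $\alpha<1$ \cite{HL}. The proof rests on $L^2$ bounds for the kernels of these linear and quadratic functionals of $\xi$. Restricting the noise to $B$ multiplies the kernels by indicators, so the same bounds hold.

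The remainder $\langle|\nabla\Phi_a|^2\rangle-c_a1_B$ is bounded by $C(1+|\ln|r-1||)$ and converges in every $L^p$ with $p<\infty$. Thus $\Phi_a\to\Phi$ in $C^\alpha$ and $V_a\to V$ in $C^{\alpha-1}$, almost surely along a fixed sequence $a\to0$.

The limiting form on $v\in H^1$ defines $H$. We can write $e^{2\Phi}V=F_0+{\rm div}\,{\bf F}$ with $F_0,{\bf F}\in C^\alpha$, so the form is that of a uniformly elliptic operator with H\"older coefficients. Outside the sample $H=-\nabla^2$. Its cut-off resolvent continues meromorphically through the positive axis \cite{SZ}. If $U\in L^2(B)$, the smoothed $U$ converges in $L^2$ and is a uniformly small perturbation in the sense of forms. Therefore $H(\xi+U)=H(\xi)+U$.

Now impose the Dirichlet condition at $r=\rho$. As $\kappa\to\infty$, the lowest eigenvalue of $H+\kappa1_B$ increases to that of the Laplacian in the annulus $1<r<\rho$. So it is positive for some integer $\kappa$.

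For this $\kappa$, let $b=e^\Phi v_1$ solve $(H+\kappa1_B)b=0$ with $b=1$ at $r=\rho$. Positivity of the form gives $v_1\ge0$. The Harnack inequality and the Schauder estimates \cite{GT} give $v_1>0$ and $v_1\in C^{1,\alpha}$. Testing the equation for $b$ with $b|v|^2$ yields Eq.~(\ref{ground}). Since $\kappa$ and $\|\ln b\|_{C^\alpha}$ are almost surely finite, both are below some $K$ with probability at least $1/2$.

\section{Linearised problem for the ring}
\label{linear}

The form ${\cal E}_0$ and the norms $\|\cdot\|_{\pm1}$ are diagonal in the angular momentum $m$. We have
$$
U_2y_0=n^2\vartheta\psi\,p\,(1+\cos2n\theta).
$$
Let $c_m$ be the Fourier coefficients of $p\,(1+\cos2n\theta)$. Then $c_m=p_m$ for $|m|<n$, and $c_{\pm n}=p_{\pm n}+p_{\mp n}/2$. So the $c_m$ with $|m|\le n$ can be prescribed freely, and they determine $p$ with a comparable norm. Note also that $\|n^2\vartheta\psi\|_{-1}\le C$.

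{\it Harmonics with $|m|\le n$.} In the layer $x>-x_0-1$, the radial equation written in the variable $x$ has bounded coefficients on a bounded interval. Integrate it inwards from $r_1$ with the source $F_m$, starting from zero value and zero flux. The solution has norm at most $C\|F_m\|_{-1}$. Cut it off between $x=-x_0-1/2$ and $x=-x_0-1$. This leaves a source $F_m'$ supported in $x\le-x_0-1/2$, with $\|F_m'\|_{-1}\le C\|F_m\|_{-1}$.

For $r\le r_0=e^{-x_0/n}$ we have $Q\le U_0\le2Q$. Let $\phi_m$ be the regular solution of the homogeneous equation there, with $\phi_m(r_0)=1$. The Riccati equation for $r\phi_m'/\phi_m$ shows that this quantity lies between $0$ and $k_m=(m^2+2Q)^{1/2}\le Cn$. Hence $\phi_m\ge1/C$ on the support of $\vartheta$, and
$$
\int_0^{r_0}\Big[\phi_m'^2+\Big(\frac{m^2}{r^2}+U_0\Big)\phi_m^2\Big]r\,dr\le k_m .
$$
It follows that $\int\phi_m^2\,r\,dr\le2/k_m$ and $\|\phi_m\|_1\le CnQ^{-1/4}$.

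Choose $c_m$ so that $F_m'-c_mn^2\vartheta\psi$ is orthogonal to $\phi_m$. Since $\int n^2\vartheta\psi\phi_m\,r\,dr\asymp n^{1/2}$,
$$
|c_m|\le Cn^{1/2}Q^{-1/4}\|F_m\|_{-1}=Cn^{0.13}\|F_m\|_{-1}.
$$
Solve the equation with this source in $r<r_0$, with zero value at $r_0$. Orthogonality to $\phi_m$ makes the flux at $r_0$ vanish as well, so the solution can be continued by zero.

In this region ${\cal E}_0\ge(Q/n^2)\|\cdot\|_1^2$. Adding the two pieces of the solution, we get
$$
\|z_m\|_1\le C(n^2/Q)\,n^{0.13}\|F_m\|_{-1}=Cn^{0.65}\|F_m\|_{-1}.
$$
By the Cauchy--Schwarz inequality, $\sum_{|m|\le n}\|z_m\|_1\le Cn^{1.15}\|F\|_{-1}$.

{\it Harmonics with $|m|>n$.} The polynomial $p$ is now fixed. The source $F''=F-U_2y_0$ obeys $\|F''\|_{-1}\le Cn^{0.13}\|F\|_{-1}$.

In the sector $m=n$ the form ${\cal E}_0$ has the positive zero mode $\psi$, and is therefore non-negative. So for $|m|>n$ it is at least $2\pi(m^2-n^2)\int|z_m|^2dr/r$. It is also at least $\|z_m\|_1^2-Cn^2\|z_m\|^2$. Together these bounds show that the equation is solvable, with
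$$
\|z_m\|_1\le\frac{Cm^2}{m^2-n^2}\|F''_m\|_{-1},\qquad
n\|z_m\|\le\frac{Cn}{|m|}\|z_m\|_1\le\frac{Cn}{|m|-n}\|F''_m\|_{-1}.
$$
Since $\sum(|m|-n)^{-2}$ converges, these harmonics contribute at most $Cn^{1.13}\|F\|_{-1}$ to $\|z\|_*$. This proves Eq.~(\ref{inverse}).

\section{Life time and survival probability}
\label{survival}

We use a form of Vodev's resolvent identity \cite{Vodev}. Let ${\cal G}$ and ${\cal G}_0$ be the outgoing resolvents of $H$ and $-\nabla^2$, and put $T'=T+1$. Take smooth cutoffs $\chi_0$ and $\chi_1$, equal to $1$ near the sample and supported in $r<2$, with $\chi_0\chi_1=\chi_0$.

For $E\in I$ and $j=\chi j$, let $u={\cal G}(E)j$. Then $(1-\chi_1)u={\cal G}_0(E)\tilde j$, where
$$
\tilde j=(1-\chi_1)j+[\nabla^2,\chi_1]u,\qquad\|\tilde j\|\le CT'\|j\| .
$$
For complex $E'$ near $E$, put $u'=({\cal G}_0(E')-{\cal G}_0(E))\tilde j$. The function $u+(1-\chi_0)u'$ is outgoing at the energy $E'$, and
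$$
(H-E')\big[u+(1-\chi_0)u'\big]=j+(E-E')\chi_1u+[\nabla^2,\chi_0]u' .
$$
The last two terms are supported in $r<2$ and have norm at most $CT'|E-E'|\,\|j\|$. A Neumann series shows that $\chi{\cal G}\chi$ is analytic, and bounded by $CT'$, within a distance $1/(CT')$ of $I$.

The spectral theorem gives
$$
\chi e^{-iHt}f(H)\chi=\frac1\pi\int e^{-iEt}f(E)\,{\rm Im}\,\chi{\cal G}(E)\chi\,dE .
$$
Integrate by parts $\ell$ times, using the Cauchy estimates and the bound on the derivatives of $f$. The norm of the integral is at most $CT'(CT'/t)^\ell(\ell!)^2$. The best choice of $\ell$ gives $CT'\exp(-\sqrt{t/CT'})$.

For $T\le t^{1-\epsilon}$ this is below $\exp(-t^{\epsilon/3})$ at large $t$. For the remaining realisations the norm is at most $1$. This proves Eq.~(\ref{link}).

\begin{table}[h]
\caption{\label{table} Long-time exponents for a two-dimensional disc. The first two rows are saddle-point results for intermediate times. The last row is proved in this paper.}
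\begin{tabular}{|l|c|c|}
\hline
Source & Range & Exponent\\
\hline
$\sigma$-model \cite{MK,AKL,Mirlin} & $(R/l)^2\ll t\Delta,\ \ t\ll t_Q$ & $\pi g\ln^2(t/g\tau)\,/\,[2\ln(R/l)]$\\
Shallow rings \cite{ARS} & $1\ll\ln t\ll g$ & ${\rm const}\cdot g\ln t$\\
Eq.~(\ref{main}) & $t\to\infty$ & $A\,g\,(p_FR)^{-2}(\ln t/\ln\ln t)^3$,\ \ $\pi/32\le A\le\pi/3$\\
\hline
\end{tabular}

\smallskip
Here $\Delta$ is the mean level spacing.
\end{table}

\end{document}
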